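\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[total={150mm,225mm}]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\with}{\mathbin{\&}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\colim}{\operatorname{colim}}
\numberwithin{equation}{section}

\begin{document}

\title{Injective approach spaces and prime elements of t-norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scott's theorem on injective spaces is studied for approach spaces valued in the unit interval with an arbitrary left continuous t-norm. It is proved that a separated space is injective if and only if it is a continuous $[0,1]$-lattice with its Scott structure and has none of certain two-point spaces as a retract, one for each prime element of the t-norm. Hence Scott's theorem holds without change exactly when there are no prime elements. Among continuous t-norms, this singles out the well-ordered ordinal sums of the \L ukasiewicz t-norm. For Lowen's approach spaces, the Sierpi\'nski space is the only forbidden retract. A question of Li and Zhang on the generalized Scott topology is also answered.
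\end{abstract}

\section{Introduction}

In 1972, Scott \cite{Scott72} identified the injective $T_0$ spaces as the continuous lattices with their Scott topology. Both sides of this theorem have quantitative versions. Metric spaces in the sense of Lawvere \cite{Lawvere73} play the part of ordered sets, and the approach spaces of Lowen \cite{RL89} play the part of topological spaces. More generally, one may take as truth-values the unit interval with a left continuous t-norm, and speak of $[0,1]$-ordered sets and $[0,1]$-approach spaces \cite{LT,YZ}. The metric case is that of the product t-norm.

Injective approach spaces were described by Hofmann \cite{Hof2011,Hof2013} as cocomplete spaces, and by Gutierres and Hofmann \cite{GH} as continuous lattices with an action of $[0,\infty]$. Their relation to the continuous metric spaces of quantitative domain theory was taken up by Li and Zhang \cite{LiZ}, who extended the Scott distance of Windels \cite{Windels} to all metric spaces. They proved one half of Scott's theorem: an injective $T_0$ approach space is a cocomplete continuous metric space with its Scott distance. They also gave a counterexample to the other half. Yu and Zhang \cite{YZ} proved the first half for every continuous t-norm. For those continuous t-norms whose implication is continuous off the diagonal, they showed that the second half holds if and only if the t-norm is isomorphic to the \L ukasiewicz t-norm. Two questions remain. Which continuous $[0,1]$-lattices are injective? For which t-norms are all of them injective?

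In this paper, both questions are answered for every left continuous t-norm $\with$. A number $p<1$ is prime if $(p,1]$ is closed under $\with$. Each prime $p$ determines a continuous $[0,1]$-lattice $\bbS_p$ with two elements, and $\bbS_p$ is not injective. The main result, Theorem \ref{main}, says that nothing else can go wrong: \emph{a separated $[0,1]$-approach space is injective if and only if it is a continuous $[0,1]$-lattice with its Scott structure and has no $\bbS_p$ as a retract.} So, Scott's theorem holds without change exactly when $\with$ has no prime elements. The continuous t-norms of this kind are the well-ordered ordinal sums of copies of the \L ukasiewicz t-norm (Theorem \ref{classification}). In particular, the \L ukasiewicz t-norm is not the only one.

For metric spaces the criterion involves only the bottom and the top element. A cocomplete, continuous and separated metric space is injective under its Scott distance if and only if its top element is the join of the points $x$ with $d(x,\bot)<\infty$ (Theorem \ref{metric}). Finally, we show that the topological coreflection of the Scott distance may differ from the generalized Scott topology, even on a Yoneda complete space. This settles the question in \cite[Remark 3.25]{LiZ}.

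\section{Preliminaries: $[0,1]$-ordered sets and $[0,1]$-approach spaces}

Throughout, $\with$ is a left continuous t-norm, that is, a commutative and associative operation on $[0,1]$ that has $1$ as unit and distributes over arbitrary suprema. Its implication is determined by $r\with s\leq t\iff s\leq r\ra t$. The supremum of the empty subset of $[0,1]$ is $0$.

A \emph{$[0,1]$-ordered set} is a set $X$ with a map $X(-,-):X\times X\lra[0,1]$ such that $X(x,x)=1$ and $X(y,z)\with X(x,y)\leq X(x,z)$. We write $x\leq y$ if $X(x,y)=1$, and $X_0$ for the resulting ordered set. If $\leq$ is antisymmetric, $X$ is \emph{separated}. A map $f:X\lra Y$ \emph{preserves $[0,1]$-order} if $X(x,y)\leq Y(f(x),f(y))$ for all $x,y$.

A \emph{weight} of $X$ is a map $\phi:X\lra[0,1]$ with $\phi(y)\with X(x,y)\leq\phi(x)$. The weights form a $[0,1]$-ordered set $\CP X$, where $\CP X(\phi,\psi)=\inf_x(\phi(x)\ra\psi(x))$. The Yoneda lemma says that $\CP X(X(-,x),\psi)=\psi(x)$. A \emph{colimit} of $\phi$ is an element $\colim\phi$ such that $X(\colim\phi,y)=\CP X(\phi,X(-,y))$ for all $y$. A \emph{complete $[0,1]$-lattice} is a separated $[0,1]$-ordered set in which all weights have colimits.

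\begin{prop}{\rm(\cite{Stubbe}; see also \cite[Section 2]{YZ})}\label{complete}
A separated $[0,1]$-ordered set $X$ is a complete $[0,1]$-lattice if and only if $X_0$ is a complete lattice and there are operations $\otimes$ (tensor) and $\multimap$ (cotensor) such that
\[X(r\otimes x,y)=r\ra X(x,y)=X(x,r\multimap y)\]
for all $r\in[0,1]$ and $x,y\in X$. A retract of a complete $[0,1]$-lattice, by maps preserving $[0,1]$-order, is a complete $[0,1]$-lattice.
\end{prop}

Thus, in a complete $[0,1]$-lattice,
\begin{equation}\label{adj}
r\otimes x\leq y\iff r\leq X(x,y)\iff x\leq r\multimap y.
\end{equation}
It follows that $\otimes$ preserves joins in each variable, that $X(x,-)$ preserves meets, and that $X(-,y)$ turns joins into infima. Moreover, $1\otimes x=x$ and $r\otimes(s\otimes x)=(r\with s)\otimes x$. The element $r\multimap y$ increases with $y$ and decreases with $r$.

A net $\{x_i\}_i$ in a $[0,1]$-ordered set $X$ is \emph{forward Cauchy} if $\sup_i\inf_{k\geq j\geq i}X(x_j,x_k)=1$. A \emph{Yoneda limit} of it is an element $x$ such that $X(x,y)=\sup_i\inf_{j\geq i}X(x_j,y)$ for all $y$ \cite{BvBR,Wagner}. We write $\CI X$ for the set of weights of the form $\sup_i\inf_{j\geq i}X(-,x_j)$, with $\{x_i\}_i$ forward Cauchy.

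\begin{defn}(\cite{KW,LaiZ})
A complete $[0,1]$-lattice $X$ is a \emph{continuous $[0,1]$-lattice} if $\colim:\CI X\lra X$ has a left adjoint. That is, for each $x\in X$ there is $\psi_x\in\CI X$ such that $\CP X(\psi_x,\phi)=X(x,\colim\phi)$ for all $\phi\in\CI X$.
\end{defn}

A \emph{$[0,1]$-approach space} \cite{LT,YZ} is a set $X$ with a map $\delta:X\times2^X\lra[0,1]$ such that
\begin{enumerate}[label={\rm(A\arabic*)}]\setlength{\itemsep}{-2pt}
\item $\delta(x,\{x\})=1$;
\item $\delta(x,\varnothing)=0$;
\item $\delta(x,A\cup B)=\max\{\delta(x,A),\delta(x,B)\}$;
\item $\delta(x,A)\geq\big(\inf_{b\in B}\delta(b,A)\big)\with\delta(x,B)$.
\end{enumerate}
By (A3), if $A=A_1\cup\dots\cup A_n$, then $\delta(x,A)=\delta(x,A_k)$ for some $k$. A map $f$ between such spaces is a \emph{contraction} if $\delta(x,A)\leq\delta(f(x),f(A))$ for all $x$ and $A$. Subspaces are obtained by restricting $\delta$. A space $X$ is \emph{injective} if, for every space $Z$, every contraction from a subspace of $Z$ to $X$ extends to a contraction $Z\lra X$. Retracts of injective spaces are injective.

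The formula $X(x,y)=\delta(x,\{y\})$ defines the \emph{specialization $[0,1]$-ordered set} $\Omega X$. The space $X$ is \emph{separated} if $\Omega X$ is. The operator $A\mapsto\{x\mid\delta(x,A)=1\}$ is the closure operator of a topological space $\iota X$, the \emph{topological coreflection} of $X$. Its specialization order is the underlying order of $\Omega X$. Contractions preserve $[0,1]$-order and are continuous for the topological coreflections.

We use the following facts on ordinary continuous lattices \cite{domains,Scott72}. A $T_0$ space is injective if and only if its specialization order is a continuous lattice and its topology is the Scott topology. A product of continuous lattices is a continuous lattice, and its Scott topology is the product of the Scott topologies. In a continuous lattice, the way below relation $\ll$ interpolates and the sets $\{x\mid u\ll x\}$ are Scott open. Hence:
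\begin{enumerate}[label={\rm(L\arabic*)}]\setlength{\itemsep}{-2pt}
\item if $D$ is directed and $u\ll\bv D$, then $u\ll y$ for some $y\in D$;
\item if $u\ll v$ and $v$ is in the Scott closure of $S$, then $u\leq w$ for some $w\in S$.
\end{enumerate}

\section{The Scott structure on complete $[0,1]$-lattices}

In this section, the Scott structure and the continuity of a complete $[0,1]$-lattice are expressed through its underlying lattice and its tensors. For a subset $A$ of a complete $[0,1]$-lattice $X$, we write $\overline{A}$ for the closure of $A$ in the Scott topology of $X_0$.

\begin{defn}(\cite{LiZ,Wagner,YZ})
A weight $\phi$ of a $[0,1]$-ordered set $X$ is a \emph{Scott weight} if $\sup_i\inf_{j\geq i}\phi(x_j)\leq\phi(x)$ whenever $x$ is a Yoneda limit of a forward Cauchy net $\{x_i\}_i$. The \emph{Scott structure} of $X$ is
\[\sigma(x,A)=\inf\{\phi(x)\mid\phi\text{ is a Scott weight and }\phi(a)=1\text{ for all }a\in A\}.\]
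The pair $(X,\sigma)$ is denoted by $\Sigma X$.
\end{defn}

For continuous t-norms, the next lemma and a criterion close to Proposition \ref{continuity} are due to Lai and Zhang \cite{LaiZ}. We give proofs, since only left continuity is assumed here.

\begin{lem}\label{nets}
Let $\{x_i\}_i$ be a forward Cauchy net in a complete $[0,1]$-lattice $X$, and let $m_i=\bw_{j\geq i}x_j$. Then $\bv_im_i$ is the Yoneda limit of $\{x_i\}_i$. The elements of $\CI X$ are exactly the weights
\[\Lambda D=\sup_{y\in D}X(-,y),\qquad D\subseteq X_0\text{ directed}.\]
\end{lem}

\begin{proof}
Fix $y$ and let $c=X(\bv_im_i,y)=\inf_iX(m_i,y)$. For any $i$ and $i'$, choose $j$ above both. Then $m_{i'}\leq x_j$, so $X(x_j,y)\leq X(m_{i'},y)$. Hence $\sup_i\inf_{j\geq i}X(x_j,y)\leq c$. Conversely, let $t<1$. For all large $j$ we have $X(x_j,m_j)=\inf_{k\geq j}X(x_j,x_k)\geq t$, and therefore $X(x_j,y)\geq c\with t$. Since $\sup_{t<1}c\with t=c$, the first claim follows.

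For the second, note that $\inf_{j\geq i}X(-,x_j)=X(-,m_i)$, and that a directed set, indexed by itself, is a forward Cauchy net.
\end{proof}

The following construction will be used twice.

\begin{lem}\label{action}
Let the monoid $([0,1],\with,1)$ act on a topological space $T$ by continuous maps $x\mapsto r\cdot x$. Suppose that for each point $x$ and each closed set $F$, the set $\{r\mid r\cdot x\in F\}$ is empty or of the form $[0,c]$. Then
\[\delta(x,A)=\sup\{r\mid r\cdot x\in\operatorname{cl}A\}\]
makes $T$ a $[0,1]$-approach space whose topological coreflection is the given topology. For $r>0$, $\delta(x,A)\geq r$ if and only if $r\cdot x\in\operatorname{cl}A$.
\end{lem}

\begin{proof}
Only (A4) needs an argument. Let $r=\inf_{b\in B}\delta(b,A)$ and $s=\delta(x,B)$. We may assume that $r,s>0$. Then $r\cdot B\subseteq\operatorname{cl}A$, so $r\cdot\operatorname{cl}B\subseteq\operatorname{cl}A$ by continuity. Since $s\cdot x\in\operatorname{cl}B$, we get $(r\with s)\cdot x\in\operatorname{cl}A$.
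\end{proof}

\begin{prop}\label{formula}
Let $X$ be a complete $[0,1]$-lattice. Then $\Sigma X$ is a $[0,1]$-approach space,
\begin{equation}\label{sigma}
\sigma(x,A)=\sup_{y\in\overline{A}}X(x,y),
\end{equation}
and for $r>0$,
\begin{equation}\label{level}
\sigma(x,A)\geq r\iff r\otimes x\in\overline{A}.
\end{equation}
In particular, $\Omega\Sigma X=X$ and $\iota\Sigma X$ is $X_0$ with its Scott topology.
\end{prop}

\begin{proof}
The tensor and the Scott topology of $X_0$ satisfy the hypotheses of Lemma \ref{action}. Let $\delta$ be the resulting structure. As $\overline{A}$ is a lower set, \eqref{adj} gives $\delta(x,A)=\sup_{y\in\overline{A}}X(x,y)$. It remains to show that $\delta=\sigma$.

The weight $\phi=\delta(-,A)$ equals $1$ on $A$. Let $x$ be the Yoneda limit of a forward Cauchy net $\{x_i\}_i$, and let $0<r<\sup_i\inf_{j\geq i}\phi(x_j)$. In the notation of Lemma \ref{nets}, $r\otimes m_i\leq r\otimes x_i\in\overline{A}$ for all large $i$. So $r\otimes x=\bv_ir\otimes m_i\in\overline{A}$, that is, $\phi(x)\geq r$. Thus $\phi$ is a Scott weight, and $\sigma\leq\delta$.

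Conversely, let $\psi$ be a Scott weight that equals $1$ on $A$. The join of a directed set is its Yoneda limit, so $\psi^{-1}(1)$ is Scott closed and contains $\overline{A}$. Hence $\psi(x)\geq X(x,y)$ for all $y\in\overline{A}$, and $\sigma\geq\delta$.
\end{proof}

By \eqref{sigma}, a map between complete $[0,1]$-lattices that preserves $[0,1]$-order and directed joins is a contraction for the Scott structures.

\begin{prop}\label{continuity}
A complete $[0,1]$-lattice $X$ is continuous if and only if $X_0$ is a continuous lattice and
\begin{equation}\label{C}
a\ll x\text{ and }s<r\quad\Longrightarrow\quad s\otimes a\ll r\otimes x.\tag{C}
\end{equation}
\end{prop}

\begin{proof}
By the Yoneda lemma, $\CP X(\Lambda E,\phi)=\inf_{a\in E}\phi(a)$. In particular, $\colim\Lambda D=\bv D$. So, by Lemma \ref{nets}, $X$ is continuous if and only if for each $x$ there is a directed set $E_x$ such that
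\begin{equation}\label{Ex}
\inf_{a\in E_x}\sup_{y\in D}X(a,y)=X\Big(x,\bv D\Big)\quad\text{for all directed }D.
\end{equation}

\textbf{Necessity}. Taking singletons for $D$ gives $\bv E_x=x$. Let $a\in E_x$ and $s<r$. If $r\otimes x\leq\bv D$, then $r\leq\sup_{y\in D}X(a,y)$, so $s\otimes a\leq y$ for some $y\in D$. Thus $s\otimes a\ll r\otimes x$. In particular, $\{s\otimes a\mid s<1,\ a\in E_x\}$ is a directed set of elements way below $x$ whose join is $x$. So $X_0$ is continuous. Every element way below $x$ lies below a member of $E_x$, and \eqref{C} follows.

\textbf{Sufficiency}. Let $E_x=\{a\mid a\ll x\}$ and $r=X(x,\bv D)$. The left side of \eqref{Ex} is at most $\inf_{a\ll x}X(a,\bv D)=r$. If $a\ll x$ and $s<r$, then $s\otimes a\ll r\otimes x\leq\bv D$, so $s\leq X(a,y)$ for some $y\in D$. Hence the left side is at least $r$.
\end{proof}

\section{The Scott structure on injective spaces}

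In this section we show that injectivity corresponds to a form of \eqref{C} in which $s$ is larger than $r$. For Lawvere's quantale, this should be compared with the description of injective spaces by actions in \cite{GH}, from which the idea of working with an action on a continuous lattice is taken. The proofs below are direct and do not require $\with$ to be continuous.

\begin{defn}
Let $X$ be a complete $[0,1]$-lattice such that $X_0$ is continuous, and let $r<1$. We say that $X$ is \emph{strict at $r$} if, whenever $a\ll x$, there is some $s>r$ with $s\otimes a\ll r\otimes x$. If this holds for all $r<1$, then $X$ is \emph{strictly continuous}.
\end{defn}

A strictly continuous $[0,1]$-lattice satisfies \eqref{C}, so it is continuous.

\begin{lem}\label{partition}
Let $X$ be strictly continuous and $u\ll v$. Then there are numbers $0=t_0<t_1<\dots<t_n=1$ such that $t_{k+1}\otimes u\ll t_k\otimes v$ for all $k<n$.
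\end{lem}

\begin{proof}
For $t\in[0,1]$ choose $t''$ with $t''\otimes u\ll t\otimes v$, where $t''>t$ if $t<1$, and $t''=1$ if $t=1$. If $t>0$, then $t\otimes v=\bv_{t'<t}t'\otimes v$, so (L1) gives $t'<t$ with $t''\otimes u\ll t'\otimes v$. If $t=0$, put $t'=0$. The interval $[t',t'']$ is a neighborhood of $t$ in $[0,1]$. By compactness, each interval of a sufficiently fine partition of $[0,1]$ lies in one of these neighborhoods.
\end{proof}

\begin{prop}\label{sufficiency}
If $X$ is a strictly continuous $[0,1]$-lattice, then $\Sigma X$ is injective.
\end{prop}

\begin{proof}
Let $Y$ be a subspace of $(Z,\delta)$ and let $f:Y\lra\Sigma X$ be a contraction. For $z\in Z$, put
\[N(z)=\{x\in X\mid\delta(z,A)\leq\sigma(x,f(A))\text{ for all }A\subseteq Y\}.\]
By \eqref{level}, $x\in N(z)$ if and only if $r\otimes x\in\overline{f(A)}$ whenever $A\subseteq Y$ and $0<r\leq\delta(z,A)$. We proceed in three steps.

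\textbf{Step 1}. $N(z)$ is a lower set with a greatest element $g(z)$.

The set $N(z)$ is Scott closed, since each map $r\otimes-$ is Scott continuous. It contains $\bot$, since $\delta(z,A)>0$ forces $A\neq\varnothing$. So it suffices to show that it is closed under binary joins.

Let $x_1,x_2\in N(z)$ and $0<r\leq\delta(z,A)$. Take any $u_1\ll r\otimes x_1$ and $u_2\ll r\otimes x_2$, and let $A_i=\{y\in A\mid u_i\not\leq f(y)\}$. By (L2), $r\otimes x_i\notin\overline{f(A_i)}$, so $\delta(z,A_i)<r$ for $i=1,2$. By (A3), $A\neq A_1\cup A_2$. Thus $u_1\vee u_2\leq f(y)$ for some $y\in A$. The elements $u_1\vee u_2$ form a directed set with join $r\otimes(x_1\vee x_2)$, so this join is in $\overline{f(A)}$.

\textbf{Step 2}. $g$ extends $f$. Let $y\in Y$. Since $f$ is a contraction, $f(y)\in N(y)$. Taking $A=\{y\}$ shows that every element of $N(y)$ is below $f(y)$.

\textbf{Step 3}. $g$ is a contraction. Let $B\subseteq Z$ and $z\in Z$, with $r=\delta(z,B)>0$. Put $v=r\otimes g(z)$. We must show that $v\in\overline{g(B)}$. It is enough to show that each $u\ll v$ belongs to $N(b)$ for some $b\in B$.

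Suppose that $u\ll v$ belongs to none of these sets. Choose $t_0,\dots,t_n$ by Lemma \ref{partition}, and for $k<n$ put
\[C_k=\{y\in Y\mid t_{k+1}\otimes u\not\leq f(y)\},\qquad B_k=\{b\in B\mid\delta(b,C_k)>t_k\}.\]
The sets $B_k$ cover $B$. Indeed, for $b\in B$ there are $A\subseteq Y$ and $0<t\leq\delta(b,A)$ with $t\otimes u\notin\overline{f(A)}$. If $t_k<t\leq t_{k+1}$, then $A\subseteq C_k$, and so $\delta(b,C_k)\geq t>t_k$.

Hence $\delta(z,B_k)=r$ for some $k$. Then $B_k$ and $C_k$ are nonempty, and $\delta(z,C_k)\geq t_k\with r$ by (A4). Since $g(z)\in N(z)$, we obtain
\[t_k\otimes v=(t_k\with r)\otimes g(z)\in\overline{f(C_k)}.\]
(If $t_k\with r=0$, this holds because $C_k\neq\varnothing$.) But $t_{k+1}\otimes u\ll t_k\otimes v$, so (L2) gives some $y\in C_k$ with $t_{k+1}\otimes u\leq f(y)$. This contradicts the definition of $C_k$.
\end{proof}

\begin{thm}\label{strict}
A separated $[0,1]$-approach space $(X,\delta)$ is injective if and only if $\Omega X$ is a strictly continuous $[0,1]$-lattice and $X=\Sigma\Omega X$.
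\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{sufficiency}. Suppose that $X$ is injective. The first two steps follow the retraction argument of \cite{Scott72,LiZ}.

\textbf{Step 1}. $X$ is a retract of $\Sigma L$ for a complete $[0,1]$-lattice $L$ such that $L_0$ is continuous.

Let $L$ be the set of families $\lambda=(\lambda_A)_{A\subseteq X}$ in $[0,1]$, with $L(\lambda,\mu)=\inf_A(\mu_A\ra\lambda_A)$. It is a complete $[0,1]$-lattice, with $(r\otimes\lambda)_A=r\ra\lambda_A$ and $(r\multimap\mu)_A=r\with\mu_A$. The lattice $L_0$ is a power of $([0,1],\geq)$. So it is continuous, and the sets $\{\lambda\mid\lambda_A<c\}$ form a subbasis for its Scott topology. Define $e:X\lra L$ by $e(x)_A=\delta(x,A)$. We claim that, for $r>0$,
\begin{equation}\label{embedding}
r\otimes e(x)\in\overline{e(B)}\iff r\leq\delta(x,B).
\end{equation}
The closed set $\{\lambda\mid\lambda_B=1\}$ contains $e(B)$. So the left side implies $r\ra\delta(x,B)=1$, which is the right side. Conversely, let $r\leq\delta(x,B)$, and suppose that a basic neighborhood $\{\lambda\mid\lambda_{A_k}<c_k,\ k=1,\dots,n\}$ of $r\otimes e(x)$ misses $e(B)$. Then the sets $B_k=\{b\in B\mid\delta(b,A_k)\geq c_k\}$ cover $B$, so $\delta(x,B_k)\geq r$ for some $k$. By (A4), $c_k\leq r\ra\delta(x,A_k)=(r\otimes e(x))_{A_k}$, a contradiction.

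By \eqref{level}, \eqref{embedding} and separatedness, $e$ identifies $X$ with a subspace of $\Sigma L$. Injectivity gives a contraction $g:\Sigma L\lra X$ with $g\circ e=1_X$.

\textbf{Step 2}. $\Omega X$ is a complete $[0,1]$-lattice, $X_0$ is continuous, and $X=\Sigma\Omega X$.

As a retract of $\Omega\Sigma L=L$, $\Omega X$ is a complete $[0,1]$-lattice. As a retract of $\iota\Sigma L$, $\iota X$ is an injective $T_0$ space. So $X_0$ is a continuous lattice and $\iota X$ carries its Scott topology. Since $g$ preserves $[0,1]$-order and maps $\overline{e(A)}$ into $\overline{A}$,
\[\delta(x,A)=\sup_{\lambda\in\overline{e(A)}}L(e(x),\lambda)\leq\sup_{y\in\overline{A}}X(x,y)=\sigma(x,A).\]
If $y\in\overline{A}$, then $\delta(y,A)=1$, so $\delta(x,A)\geq X(x,y)$ by (A4). Hence $\delta=\sigma$.

\textbf{Step 3}. $\Omega X$ is strict at each $r<1$.

Give $[0,1]$ the topology whose nonempty closed sets are the intervals $[c,1]$. Let $Z=\iota X\times[0,1]$, with the action $t\cdot(w,s)=(w,t\ra s)$. We have
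\[\{s\mid t\ra s\geq c\}=[t\with c,1],\qquad\{t\mid t\ra s\geq c\}=[0,c\ra s],\]
so Lemma \ref{action} applies and gives a structure $\delta_Z$ on $Z$.

Let $a\ll x$ in $X_0$ and put $y=r\otimes x$. On the subspace $Y=(X\times\{1\})\cup\{(y,r)\}$ of $Z$, define $f(w,1)=w$ and $f(y,r)=x$. By (A3), to see that $f:Y\lra X$ is a contraction it suffices to test the sets $A\times\{1\}$ and $\{(y,r)\}$. A direct computation gives
\[\delta_Z((w,s),A\times\{1\})=\begin{cases}s,&w\in\overline{A},\\0,&w\notin\overline{A},\end{cases}\qquad
\delta_Z((w,1),\{(y,r)\})=\begin{cases}1,&w\leq y,\\0,&w\not\leq y.\end{cases}\]
Now $w\in\overline{A}$ implies $\delta(w,A)=1$; $y\in\overline{A}$ implies $\delta(x,A)\geq r$ by \eqref{level}; and $w\leq y$ implies $w\leq x$. So $f$ is a contraction, and it extends to a contraction $h:Z\lra X$.

For all $(w,s)\in Z$ we have $s=\delta_Z((w,s),\{(w,1)\})\leq X(h(w,s),w)$, that is,
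\[s\otimes h(w,s)\leq w.\]
The set $\{(w,s)\mid a\ll h(w,s)\}$ is an open neighborhood of $(y,r)$ in $\iota X\times[0,1]$. Hence it contains a point $(w,s)$ with $w\ll y$ and $s>r$. For this point,
\[s\otimes a\leq s\otimes h(w,s)\leq w\ll r\otimes x.\]
This finishes the proof.
\end{proof}

Within the continuous $[0,1]$-lattices, strictness can be stated without the way below relation.

\begin{lem}\label{balls}
A continuous $[0,1]$-lattice $X$ is strict at $r<1$ if and only if
\[r\multimap y=\bv_{s>r}s\multimap y\quad\text{for all }y\in X.\]
\end{lem}

\begin{proof}
The join on the right is directed, and it is always below $r\multimap y$.

\textbf{Necessity}. Let $a\ll r\multimap y$. For some $s>r$ we have $s\otimes a\leq r\otimes(r\multimap y)\leq y$, that is, $a\leq s\multimap y$. Now take the join over all such $a$.

\textbf{Sufficiency}. Let $a\ll x$ and choose $b$ with $a\ll b\ll x$. Since $x\leq r\multimap(r\otimes x)$, there is some $s'>r$ with $b\leq s'\multimap(r\otimes x)$. For $r<s<s'$, \eqref{C} gives $s\otimes a\ll s'\otimes b\leq r\otimes x$.
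\end{proof}

\begin{exmp}
Let $K$ be $[0,1]$ with $K(x,y)=y\ra x$. Then $\Sigma K$ is the space $\mathbb{K}$ of \cite{YZ}, and for the product t-norm it is Lowen's space $\mathbb{P}$. In $K$, joins are infima and $r\multimap y=r\with y$. So the equation in Lemma \ref{balls} says that $\with$ is right continuous. Therefore, if $\with$ is not continuous, then $\mathbb{K}$ is not injective. In that case the injective spaces cannot be described as the retracts of powers of $\mathbb{K}$.
\end{exmp}

\section{Prime elements and Scott's theorem}

We now determine the values of $r$ at which a continuous $[0,1]$-lattice has to be tested for strictness. They are the prime elements of the quantale $([0,1],\with)$.

\begin{defn}
A number $p\in[0,1)$ is \emph{prime} if $r\with s>p$ whenever $r,s>p$. Equivalently, $s\with s>p$ for all $s>p$.
\end{defn}

The \L ukasiewicz t-norm has no prime elements. The product t-norm has only $0$. For the minimum, every $p<1$ is prime.

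\begin{exmp}\label{Sp}
For a prime $p$, let $\bbS_p=\{\bot,\top\}$ with $\bbS_p(\bot,\top)=1$ and $\bbS_p(\top,\bot)=p$. Since $r\ra p=p$ for all $r>p$, this is a complete $[0,1]$-lattice, with $r\otimes\bot=\bot$, $r\multimap\top=\top$, and
\[r\otimes\top=\begin{cases}\top,&r>p,\\\bot,&r\leq p,\end{cases}\qquad
r\multimap\bot=\begin{cases}\bot,&r>p,\\\top,&r\leq p.\end{cases}\]
In a finite lattice $\ll$ coincides with $\leq$, so $\bbS_p$ is continuous by Proposition \ref{continuity}. It is strict at every $r\neq p$, but not at $p$. By Theorem \ref{strict}, $\Sigma\bbS_p$ is not injective.
\end{exmp}

\begin{prop}\label{reduction}
A continuous $[0,1]$-lattice that is strict at every prime is strictly continuous.
\end{prop}

\begin{proof}
Let $a\ll x$.

\textbf{Step 1}. If $q\with q=q$, then $q\otimes a\ll q\otimes x$.

This is clear if $q=1$ or if $q$ is prime. Otherwise there is some $t'>q$ with $t'\with t'\leq q$. Choose $t$ with $q<t<t'$. Applying \eqref{C} twice, we get
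\[q\otimes a=(q\with q)\otimes a\leq t\otimes(t\otimes a)\ll t'\otimes(t'\otimes x)\leq q\otimes x.\]

\textbf{Step 2}. Let $r<1$ be a number that is not prime, and put
\[F=\{t\in[0,1]\mid t\with s>r\text{ for all }s>r\},\qquad q=\inf F.\]
Then $F$ is an upper set that contains $1$ and is closed under $\with$. Since $r$ is not prime, some number greater than $r$ lies outside $F$. Hence $q>r\geq0$.

We claim that $q'\otimes a\ll q\otimes x$ for some $q'\in F$. If $q\in F$, then $q\with q\in F$, so $q\with q=q$ and Step 1 allows us to take $q'=q$. If $q\notin F$, then $F=(q,1]$, so $q$ is prime and the claim is strictness at $q$.

Since $q\otimes x=\bv_{t<q}t\otimes x$, (L1) gives some $t<q$ with $q'\otimes a\ll t\otimes x$. As $t\notin F$, there is some $s'>r$ with $t\with s'\leq r$. Choose $s$ with $r<s<s'$. By \eqref{C},
\[(s\with q')\otimes a\ll(s'\with t)\otimes x\leq r\otimes x.\]
Finally, $s\with q'>r$ because $q'\in F$. So the lattice is strict at $r$.
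\end{proof}

\begin{prop}\label{retract}
If a continuous $[0,1]$-lattice $X$ is not strict at a prime $p$, then $\Sigma\bbS_p$ is a retract of $\Sigma X$.
\end{prop}

\begin{proof}
By Lemma \ref{balls}, there is some $y$ such that $z=\bv_{t>p}t\multimap y$ is strictly below $w=p\multimap y$. We first show that
\begin{equation}\label{gap}
X(u,z)>p\quad\Longrightarrow\quad u\leq z.
\end{equation}
Let $p<s<r=X(u,z)$ and $a\ll u$. By \eqref{C}, $s\otimes a\ll r\otimes u\leq z$, so $s\otimes a\leq t\multimap y$ for some $t>p$. Thus $a\leq(s\with t)\multimap y$. Since $p$ is prime, $s\with t>p$, and hence $a\leq z$. This holds for all $a\ll u$, so $u\leq z$.

Define $\rho:X\lra\bbS_p$ by $\rho(u)=\bot$ if $u\leq z$, and $\rho(u)=\top$ otherwise. It preserves directed joins. It also preserves $[0,1]$-order, because if $u\not\leq z$ and $u'\leq z$, then $X(u,u')\leq X(u,z)\leq p$ by \eqref{gap}.

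Define $j:\bbS_p\lra X$ by $j(\bot)=z$ and $j(\top)=w$. Since $y=1\multimap y\leq z$, we have $X(w,z)\geq X(w,y)\geq p$. Together with $z\leq w$, this shows that $j$ preserves $[0,1]$-order and directed joins. So $\rho$ and $j$ are contractions, and $\rho\circ j$ is the identity.
\end{proof}

\begin{thm}\label{main}
Let $\with$ be a left continuous t-norm. For a separated $[0,1]$-approach space $X$, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}]\setlength{\itemsep}{-2pt}
\item $X$ is injective.
\item $\Omega X$ is a continuous $[0,1]$-lattice, $X=\Sigma\Omega X$, and there is no prime $p$ such that $\Sigma\bbS_p$ is a retract of $X$.
\item $\Omega X$ is a continuous $[0,1]$-lattice, $X=\Sigma\Omega X$, and $p\multimap y=\bv_{s>p}s\multimap y$ for every prime $p$ and every $y\in X$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ The first two assertions follow from Theorem \ref{strict}. The third follows from Example \ref{Sp}, since retracts of injective spaces are injective.

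$(2)\Rightarrow(3)$ Apply Proposition \ref{retract} and Lemma \ref{balls}.

$(3)\Rightarrow(1)$ By Lemma \ref{balls} and Proposition \ref{reduction}, $\Omega X$ is strictly continuous. So $X$ is injective by Proposition \ref{sufficiency}.
\end{proof}

No prime can be left out of (2) or (3), because $\bbS_p$ is strict at every number other than $p$.

To state the next result, we recall the ordinal sum decomposition of a continuous t-norm \cite{KMP}. Its idempotent elements form a closed subset $E$ of $[0,1]$. If $p<q$ are consecutive elements of $E$, then the restriction of $\with$ to $[p,q]$ is isomorphic to the \L ukasiewicz t-norm or to the product t-norm. These intervals are the \emph{summands} of $\with$.

\begin{thm}\label{classification}
For a left continuous t-norm $\with$, the following are equivalent:
\begin{enumerate}[label={\rm(\arabic*)}]\setlength{\itemsep}{-2pt}
\item The separated injective $[0,1]$-approach spaces are exactly the continuous $[0,1]$-lattices with their Scott structure.
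\item $\Sigma X$ is injective for every continuous $[0,1]$-lattice $X$ with two elements.
\item There are no prime elements; that is, for each $r<1$ there is some $s>r$ with $s\with s\leq r$.
\end{enumerate}
If $\with$ is continuous, these are also equivalent to:
\begin{enumerate}
\item[\rm(4)] The set $E$ of idempotents is well-ordered by $\leq$, and every summand is isomorphic to the \L ukasiewicz t-norm.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ is trivial, $(2)\Rightarrow(3)$ follows from Example \ref{Sp}, and $(3)\Rightarrow(1)$ follows from Theorem \ref{main}.

Let $\with$ be continuous. If $r\with r<r$, then $s\with s<r$ for some $s>r$, so $r$ is not prime. Now let $p<1$ be idempotent, and suppose that $s>p$ and $s\with s\leq p$. Then $(p,s]$ contains no idempotent, so $s$ lies in a summand $[p,q]$. In this summand $s\with s=p$, so it is not of the product type. Conversely, the left end of a \L ukasiewicz summand is not prime. Therefore (3) holds if and only if every idempotent $p<1$ is the left end of a \L ukasiewicz summand.

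It remains to observe that $E$ is well-ordered if and only if each of its elements other than $1$ has an immediate successor in $E$. Indeed, since $E$ is closed, a strictly decreasing sequence in $E$ converges to an element of $E$ that has no immediate successor.
\end{proof}

\begin{exmp}
Scott's theorem holds for the t-norm with the two \L ukasiewicz summands $[0,1/2]$ and $[1/2,1]$. It also holds for the t-norm with the \L ukasiewicz summands $[1-2^{-n},1-2^{-n-1}]$, $n\geq0$. It fails for the t-norm with the \L ukasiewicz summands $[2^{-n-1},2^{-n}]$, $n\geq0$, for which $0$ is prime.
\end{exmp}

The implication of a continuous t-norm is continuous off the diagonal if and only if every \L ukasiewicz summand starts at $0$ \cite{LaiZ}. Under that hypothesis, (4) allows only the single summand $[0,1]$, and we recover the result of Yu and Zhang quoted in the introduction.

\section{Scott distance on metric spaces}

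In this section, a metric is a map $d:X\times X\lra[0,\infty]$ with $d(x,x)=0$ that satisfies the triangle inequality \cite{Lawvere73}. The map $r\mapsto-\ln r$ is an isomorphism from $[0,1]$ with the product t-norm to $([0,\infty]^{\rm op},+)$. It turns $[0,1]$-ordered sets into metric spaces, separated $[0,1]$-approach spaces into $T_0$ approach spaces, and the Scott structure into the Scott distance of \cite{LiZ}. By \cite[Proposition 3.12]{LiZ}, the flat weights of a metric space are the weights generated by forward Cauchy nets. So the continuous $[0,1]$-lattices become the cocomplete, continuous and separated metric spaces of that paper. The only prime is $0$, and $\Sigma\bbS_0$ is the Sierpi\'nski space, regarded as an approach space.

\begin{thm}\label{metric}
A $T_0$ approach space is injective if and only if it is $\Sigma(X,d)$ for a cocomplete, continuous and separated metric space $(X,d)$ that satisfies the following equivalent conditions:
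\begin{enumerate}[label={\rm(\arabic*)}]\setlength{\itemsep}{-2pt}
\item The Sierpi\'nski space is not a retract of $\Sigma(X,d)$.
\item $\top=\bv\{x\in X\mid d(x,\bot)<\infty\}$ in the underlying lattice.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, it suffices to show that (2) holds if and only if $0\multimap y=\bv_{s>0}s\multimap y$ for all $y$. Since $0\multimap y=\top$ and $s\multimap\bot\leq s\multimap y$, only $y=\bot$ has to be considered. By \eqref{adj}, $s\multimap\bot$ is the greatest $x$ with $d(x,\bot)\leq-\ln s$. So the equation for $y=\bot$ is (2).
\end{proof}

In particular, a cocomplete, continuous and separated metric space with finite distances is always injective under its Scott distance. On the other hand, in $[0,\infty]$ with the metric $d_L(x,y)=\max\{y-x,0\}$, no point other than $\bot=\infty$ has finite distance to $\bot$. This explains the counterexample in \cite[Example 5.10]{LiZ}. That a continuous lattice, regarded as a metric space with distances $0$ and $\infty$, need not underlie an injective approach space was already noted by Hofmann \cite{Hof2013}.

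We turn to the topological coreflection of the Scott distance, called the \emph{$c$-Scott topology} in \cite{LiZ}. Write $B(x,\varepsilon)=\{y\mid d(x,y)<\varepsilon\}$. A set $U$ is \emph{generalized Scott open} \cite{BvBR} if, for every forward Cauchy net $\{x_i\}_i$ with a Yoneda limit in $U$, there is some $\varepsilon>0$ such that $B(x_i,\varepsilon)\subseteq U$ for all large $i$. By \cite[Theorem 3.19]{LiZ}, every $c$-Scott open set is generalized Scott open. The converse was left open in \cite[Remark 3.25]{LiZ}.

\begin{prop}
The $c$-Scott topology and the generalized Scott topology coincide on every cocomplete separated metric space. They differ on some countable, separated and Yoneda complete metric space.
\end{prop}

\begin{proof}
Let $X$ be cocomplete and separated. Testing against constant nets and directed sets shows that a generalized Scott open set is Scott open in $X_0$. By Proposition \ref{formula}, it is $c$-Scott open. This proves the first assertion.

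For the second, let $X$ consist of distinct points $\omega$, $a_{n,k}$ and $b_{n,k}$, where $n,k\geq1$. Put $d(x,x)=0$ and
\[d(a_{n,k},\omega)=0,\qquad d(a_{n,k},a_{n,l})=0,\qquad d(a_{n,k},b_{n,l})=1/n\qquad(k\leq l),\]
and let all other distances be $\infty$. If $x\neq y\neq z$ and $d(x,y)+d(y,z)<\infty$, then $x=a_{n,k}$ and $y=a_{n,l}$ with $k<l$, and so $d(x,z)\leq d(y,z)$. Hence $d$ is a metric, and it is separated.

In a forward Cauchy net, $d(x_j,x_k)$ is finite for all large $j\leq k$. So the net is either eventually constant, or eventually an unbounded increasing net in a single chain $\{a_{n,k}\}_k$. In the second case, $d(x_i,y)$ is eventually $0$ if $y=\omega$ and eventually $\infty$ otherwise, so the Yoneda limit is $\omega$. Thus $X$ is Yoneda complete.

Let $F=\{b_{n,k}\mid n,k\geq1\}$. A forward Cauchy net with Yoneda limit outside $F$ is either eventually equal to $\omega$, or eventually in a single chain $\{a_{n,k}\}_k$. The balls $B(\omega,1)$ and $B(a_{n,k},1/n)$ miss $F$. So $X\setminus F$ is generalized Scott open.

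In additive notation, a Scott weight is a map $\phi:X\lra[0,\infty]$ such that $\phi(x)\leq\phi(y)+d(x,y)$ for all $x,y$, and $\phi(x)\leq\limsup_i\phi(x_i)$ whenever $x$ is a Yoneda limit of a forward Cauchy net $\{x_i\}_i$. If such a $\phi$ vanishes on $F$, then $\phi(a_{n,k})\leq1/n$ for all $n$ and $k$. Hence $\phi(\omega)\leq1/n$ for all $n$, that is, $\phi(\omega)=0$. So the Scott distance from $\omega$ to $F$ is $0$, and $F$ is not $c$-Scott closed.
\end{proof}

To sum up, over a left continuous t-norm the gap between continuous $[0,1]$-lattices and injective spaces is accounted for by the two-point spaces $\Sigma\bbS_p$. In the metric case there is just one of them. Thus the Sierpi\'nski space, whose powers have all injective $T_0$ topological spaces as retracts, is the only obstruction to the metric version of Scott's theorem. Our arguments use the order of the unit interval, and we make no claim about other quantales.

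\begin{thebibliography}{99}\setlength{\itemsep}{0pt}

\bibitem{BvBR} M. M. Bonsangue, F. van Breugel, J. J. M. M. Rutten, Generalized metric spaces: completion, topology, and powerdomains via the Yoneda embedding, Theoretical Computer Science 193 (1998) 1--51.

\bibitem{domains} G. Gierz, K. H. Hofmann, K. Keimel, J. D. Lawson, M. Mislove, D. S. Scott, \emph{Continuous Lattices and Domains}, Cambridge University Press, 2003.

\bibitem{GH} G. Gutierres, D. Hofmann, Approaching metric domains, Applied Categorical Structures 21 (2013) 617--650.

\bibitem{Hof2011} D. Hofmann, Injective spaces via adjunction, Journal of Pure and Applied Algebra 215 (2011) 283--302.

\bibitem{Hof2013} D. Hofmann, Duality for distributive spaces, Theory and Applications of Categories 28 (2013) 66--122.

\bibitem{KMP} E. P. Klement, R. Mesiar, E. Pap, \emph{Triangular Norms}, Kluwer, 2000.

\bibitem{KW} M. Kostanek, P. Waszkiewicz, The formal ball model for $\mathcal{Q}$-categories, Mathematical Structures in Computer Science 21 (2011) 41--64.

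\bibitem{LT} H. Lai, W. Tholen, Quantale-valued approach spaces via closure and convergence, arXiv:1604.08813.

\bibitem{LaiZ} H. Lai, D. Zhang, Completely distributive enriched categories are not always continuous, arXiv:1908.01106.

\bibitem{Lawvere73} F. W. Lawvere, Metric spaces, generalized logic, and closed categories, Rendiconti del Seminario Matematico e Fisico di Milano 43 (1973) 135--166.

\bibitem{LiZ} W. Li, D. Zhang, Scott approach distance on metric spaces, arXiv:1610.06341.

\bibitem{RL89} R. Lowen, Approach spaces: a common supercategory of TOP and MET, Mathematische Nachrichten 141 (1989) 183--226.

\bibitem{Scott72} D. S. Scott, Continuous lattices, in: \emph{Toposes, Algebraic Geometry and Logic}, Lecture Notes in Mathematics 274, Springer, 1972, pp. 97--136.

\bibitem{Stubbe} I. Stubbe, Categorical structures enriched in a quantaloid: tensored and cotensored categories, Theory and Applications of Categories 16 (2006) 283--306.

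\bibitem{Wagner} K. R. Wagner, Liminf convergence in $\Omega$-categories, Theoretical Computer Science 184 (1997) 61--104.

\bibitem{Windels} B. Windels, The Scott approach structure: an extension of the Scott topology for quantitative domain theory, Acta Mathematica Hungarica 88 (2000) 35--44.

\bibitem{YZ} J. Yu, D. Zhang, Continuous $[0,1]$-lattices and injective $[0,1]$-approach spaces, arXiv:2102.02939.

\end{thebibliography}

\end{document}
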